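\documentclass[referee,usenatbib]{mnras}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\title[Convergence to self-similarity]{Convergence of cold self-gravitating systems to self-similarity in one dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cold collisionless systems are seen to approach self-similarity in simulations, but existing explanations prescribe the potential or treat self-gravity formally. Here convergence is proved for the full one-dimensional Vlasov--Poisson equations, for three classes of symmetric, non self-similar initial conditions. When the mean density decreases slowly at large distances, the isolated system converges at late times to an explicit self-similar spiral with no free parameter, whatever its inner structure. No seed potential is needed. A bounded peak of the form $1-b/\ln(1/|x|)$ converges near its centre to a second explicit spiral. For $b>1/4$, infinitely many shell crossings immediately follow the first one. Both results come from an error estimate that reduces the multi-stream dynamics to a sequence of linear oscillators. Finally, matter orbiting in its own core potential, or in a dominant power-law potential, converges to a self-similar spiral whose inner folds approach a power-law equilibrium. The exponent of this equilibrium is determined. The cusp produced by a smooth isolated peak is not covered.
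\end{abstract}

\section{Introduction}

Dark matter halos grow from material with almost no velocity dispersion, which winds into a spiral in phase space. Self-similar spirals were computed by \citet{FG} and \citet{Bert}. One-dimensional simulations started from other cold initial conditions produce nearly power-law profiles \citep{Binney,Schulz,CT}.

\citet{A20} proposed an explanation, which was extended by \citet{A22}. In a fixed power-law potential a cold line winds into a self-similar spiral. Self-gravity is then added as a formal perturbation, which is argued to reinforce and spread the power law. The similarity index is left free, and a seed must impose it. Other analytical approaches assume adiabatic evolution \citep{GZ} or expand about a shell crossing \citep{C15,TC,RFH}. Rigorous results on phase mixing in a potential well concern warm distributions, either without self-gravity \citep{RS,MRV} or with a small mass over a long finite time \citep{CL}. \citet{C15} remarked that the onset of self-similarity had never been demonstrated rigorously, and we know of no later proof for a cold solution through repeated shell crossings.

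Two questions therefore remain. Can self-gravity alone bring a non self-similar cold system to a self-similar spiral? If so, what selects the spiral? We answer both for the three classes of Theorems \ref{T1}, \ref{T2} and \ref{T3}. In the first two the system is isolated, and the spiral is held together by the gravity of its own folds. The third includes the power-law potentials of \citet{A20} and corrects the exponent of the equilibrium proposed there. The theorems hold for every solution, so no uniqueness assumption is needed at the caustics.

\section{General properties of the cold solution.}

\subsection{Initial conditions and equations of motion.}
\label{S_eq}

We use units in which $\partial_x^2\phi=\rho$. The matter starts at rest with an even density $\rho_0$, and the motion is symmetric about the origin. A shell starting at $x>0$ is labelled by $m(x)=\int_0^x\rho_0$, and its position is $X(m,t)$. We assume that the mean density $\bar\rho=m(x)/x$ tends to zero at infinity.

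Let ${\cal M}(x,t)$ be the measure of the labels with $|X|<x$, labels with $|X|=x$ counting for one half. With $\sgn 0=0$, the Vlasov--Poisson equations in Lagrangian form are
\begin{equation}
\ddot X=-\sgn(X)\,{\cal M}(|X|,t)=-\frac12\int\left[\sgn(X-X')+\sgn(X+X')\right]dm' ,
\label{motion}
\end{equation}
where $X'=X(m',t)$. A solution is a family of paths with locally Lipschitz velocities that satisfy Eq. (\ref{motion}) for almost every $t$. We allow a shell to split into several paths. In that case $dm$ is a measure on pairs (label, path) whose first marginal is Lebesgue measure, and our statements hold for almost every path.

As long as the shells keep their order they fall freely,
\begin{equation}
X_0(m,t)=\frac m2\left[T(m)^2-t^2\right],\qquad T=\sqrt{2/\bar\rho}.
\label{free}
\end{equation}
If the total mass is infinite, we exclude disturbances coming from infinity. We require that ${\cal M}=O(1+x)$ and that $X-X_0$ be bounded, on each bounded time interval.

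\subsection{Persistence of the free fall.}

The outer shells are insensitive to what happens inside. To show this we count inverted pairs, as in the weak--strong estimate of \citet{Hauray}.

\begin{lemma}
\label{L1}
Suppose that $T$ is non-decreasing for $m\ge m_1$, and let $T_1=T(m_1)$. There is an absolute constant $C$ such that, for $m\ge m_1$ and $0\le t<T_1$,
\begin{equation}
|X-X_0|\le Cm_1t^2,\qquad |\dot X-\dot X_0|\le \frac{Cm_1T_1^2}{T_1-t}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Let $D(t)=\sup_{m\ge m_1}|X-X_0|$ and $g=[T(m)^2-t^2]/2$. By Eq. (\ref{motion}), $|\ddot X-\ddot X_0|$ is at most the measure of the labels with $\sgn(X-X')\ne\sgn(m-m')$, plus the measure of those with $X+X'\le0$. The labels $m'<m_1$ contribute at most $2m_1$.

For $m'\ge m_1$ the monotonicity of $T$ gives
\[
|X_0-X_0'|\ge|m-m'|\,g,\qquad X_0+X_0'\ge m'g .
\]
These labels thus contribute at most $4D/g+2D/g$, so that
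\begin{equation}
|\ddot X-\ddot X_0|\le 2m_1+\frac{12D(t)}{T_1(T_1-t)} .
\label{acc}
\end{equation}
Two integrations give $D(t)\le m_1t^2+(12/T_1)\int_0^tD$. Gronwall's inequality yields $D\le e^{12}m_1t^2$, and one integration of Eq. (\ref{acc}) then bounds the velocity. $\square$

\subsection{Existence of solutions.}
\label{S_ex}

Solutions exist for all times by a standard compactness argument \citep[compare][]{Hauray}. For a finite mass, replace $\sgn$ by smooth odd approximations. The accelerations are uniformly bounded, so the measures on pairs (label, path) have a weak limit. In this limit the pair force is the correct one for distinct positions, and is bounded and antisymmetric for coincident positions. Paths that coincide on a set of times have equal accelerations almost everywhere on that set. Averaging over each coincident group cancels the antisymmetric term and gives Eq. (\ref{motion}).

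For an infinite mass with $T$ eventually non-decreasing, truncate the mass. On a given time interval, Lemma \ref{L1} with $T_1$ large bounds $X-X_0$ and ${\cal M}/(1+x)$ independently of the truncation. The same limit can therefore be taken.

\subsection{Logarithmic re-scaling.}

Choose a time $t_*$, a mass $m_*$ and a small number $\epsilon$, and define
\begin{equation}
h=\frac{\epsilon t_*}{2},\quad t=t_*+h\tau,\quad m=m_*e^{\lambda/\epsilon},\quad
\xi_\epsilon(\lambda,\tau)=\frac{X}{mt_*h},\quad \theta_\epsilon(\lambda)=\frac{T(m)-t_*}{h}.
\label{scale}
\end{equation}
With $R=e^{(\lambda'-\lambda)/\epsilon}$, Eq. (\ref{motion}) becomes exactly
\begin{equation}
\partial_\tau^2\xi_\epsilon=-A_\lambda[\xi_\epsilon(\lambda,\cdot)],\qquad
A_\lambda[g](\tau)=\frac{\sgn g(\tau)}{2}\int_{R|\xi_\epsilon(\lambda',\tau)|<|g(\tau)|}R\,d\lambda' ,
\label{exact}
\end{equation}
where equality again counts for one half. The mean density ${\cal M}/x$ inside the radius $x=mt_*h$ is $A_\lambda[1]/h^2$.

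The shells with $\lambda'<\lambda$ contribute at most $\epsilon/2$ to $A_\lambda$. A shell with $\lambda'>\lambda$ acts only during its brief passages through the centre. This suggests the reduced equations
\begin{equation}
\partial_\tau^2\xi=-\sigma\xi,\qquad \sigma(\lambda,\tau)=\int_{\lambda'>\lambda}\delta_{\rm D}\big(\xi(\lambda',\tau)\big)\,d\lambda' ,
\label{reduced}
\end{equation}
where $\delta_{\rm D}$ is the Dirac function. The idea that the outer folds act as a harmonic background was used as a model by \citet{C15}. We solve Eq. (\ref{reduced}) in Sec. \ref{S_red} and prove its validity in Sec. \ref{S_err}.

\section{Solution of the reduced equations.}
\label{S_red}

\subsection{Construction fold by fold.}

Let $\theta$ be a $C^1$ function on an open interval $I$, with $\theta'>0$ and $\theta\to+\infty$ at the right end of $I$. For $\tau\le\theta(\lambda)$ we set $\xi=\theta(\lambda)-\tau$. We denote by $\theta_j(\lambda)$ and $V_j(\lambda)$ the time and speed of the $j$-th passage through the centre. Thus $\theta_1=\theta$ and $V_1=1$.

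Suppose that for $i\le j$ the function $\theta_i$ has the properties of $\theta$ on an initial subinterval $I_i$ of $I$, and that $V_i$ is positive and continuous. For $\tau>\inf\theta_j$ define
\begin{equation}
\sigma_j(\tau)=\sum_{i\le j}\left.\frac{1}{V_i\,\theta_i'}\right|_{\lambda=\theta_i^{-1}(\tau)} .
\label{sigma}
\end{equation}
After the time $\theta_j(\lambda)$, continue $\xi$ by $\partial_\tau^2\xi=-\sigma_j\xi$ up to its next zero, if there is one. This defines $\theta_{j+1}$ and $V_{j+1}$.

We check that the construction can be repeated. Let $\psi(\tau;s)$ solve this linear equation with $\psi=0$ and $\partial_\tau\psi=1$ at $\tau=s$, and let $Z(s)$ be its next zero. The function $\partial_s\psi$ is another solution, with value $-1$ and slope $0$ at $\tau=s$. Their Wronskian is constant, so $\partial_s\psi\,\partial_\tau\psi=-1$ at $\tau=Z$. Hence $Z'=(\partial_\tau\psi)^{-2}$, which gives the conservation law
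\begin{equation}
V_{j+1}^2\theta_{j+1}'=V_j^2\theta_j'=\theta' .
\label{wronsk}
\end{equation}
In particular $\theta_{j+1}'>0$. By Sturm's separation theorem, $I_{j+1}$ is an initial subinterval of $I_j$. If it is empty the construction stops. Otherwise $\theta_{j+1}\to\infty$ at its right end, because a simple zero at a finite time persists when $\lambda$ is varied.

Put $\sigma(\lambda,\tau)=\sigma_j(\tau)$ after the $j$-th passage and before the next, and $\sigma=0$ before the first. For continuous $g$, a change of variable gives
\begin{equation}
\int_{-\infty}^\tau\sigma(\lambda,s)g(s)\,ds=\sum_j\int_{\lambda'>\lambda,\ \theta_j(\lambda')\le\tau}\frac{g(\theta_j(\lambda'))}{V_j(\lambda')}\,d\lambda' .
\label{weak}
\end{equation}
This is the precise meaning of Eq. (\ref{reduced}).

\subsection{The number of folds is finite.}
\label{S_fin}

Suppose that the shell $\lambda$ completes $n$ flights between passages before the time $\tau_1=\theta(\lambda)+L$. Let $K$ be the integral of $\sigma$ over these flights. Lyapunov's inequality states that between consecutive zeros the elapsed time multiplied by $\int\sigma$ is at least $4$ \citep[Ch. XI]{Hartman}. Hence $K\ge4n^2/L$.

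Only $n$ terms of Eq. (\ref{weak}) contribute to $K$. By Eq. (\ref{wronsk}) we have $1/V_j=(\theta_j'/\theta')^{1/2}$, and the Cauchy--Schwarz inequality gives
\[
K\le n\left(L\int_\lambda^{\theta^{-1}(\tau_1)}\frac{d\lambda'}{\theta'}\right)^{1/2}.
\]
Thus $n$ is bounded, and $\xi$ is defined on the whole of $I\times\mathbb R$.

\subsection{Two self-similar spirals.}

First take $\theta=\lambda$ on $\mathbb R$. If $V_i=\theta_i'=1$ for $i\le j$, then $\sigma_j=j$. The next flight is harmonic, lasts $\pi/\sqrt j$ and ends with unit speed. By induction $\xi=\Xi(\tau-\lambda)$, where $\Xi(s)=-s$ for $s\le0$ and
\begin{equation}
\Xi(s)=\frac{(-1)^j}{\sqrt j}\sin\left[\sqrt j\,(s-s_j)\right]\quad(s_j\le s\le s_{j+1}),\qquad s_j=\pi\sum_{i=1}^{j-1}\frac1{\sqrt i}.
\label{Xi}
\end{equation}

Next take $\theta=b/|\lambda|$ on $\lambda<0$, with $b>0$. If $\theta_i=b_i/|\lambda|$ for $i\le j$, Eq. (\ref{wronsk}) gives $V_i=(b/b_i)^{1/2}$. Then $\sigma_j=(\omega_j^2+\frac14)/\tau^2$, where
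\begin{equation}
\omega_j^2=b^{-1/2}\sum_{i\le j}b_i^{3/2}-\frac14,\qquad b_1=b .
\label{omega}
\end{equation}
The flight obeys an Euler equation. For $b>1/4$ we obtain $b_{j+1}=b_je^{\pi/\omega_j}$. Thus $\xi=\Xi_b(|\lambda|\tau)/|\lambda|$, where $\Xi_b(s)=b-s$ for $s\le b$ and
\begin{equation}
\Xi_b(s)=(-1)^j\frac{\sqrt{bs}}{\omega_j}\sin\left(\omega_j\ln\frac{s}{b_j}\right)\quad(b_j\le s\le b_{j+1}).
\label{Xib}
\end{equation}
For $b\le1/4$ the formula with $j=1$ holds for all $s\ge b$, with $\omega_1$ imaginary or tending to zero. There is then no second passage.

Both solutions are self-similar: all shells follow a single orbit, after a change of the units of length and time and of the origin of time.

\section{Convergence of the self-gravitating system.}

\subsection{The error of the reduced equations.}
\label{S_err}

\begin{proposition}
\label{P1}
Let $\theta$, $\xi$ and $\sigma$ be as in Sec. \ref{S_red}, and let ${\cal K}\subset I\times\mathbb R$ be a compact rectangle. There are an interval $[\lambda_0,\lambda_3]\subset I$ and constants $C,\delta_0>0$, depending only on $\theta$ and ${\cal K}$, with the following property. Suppose that $\theta_\epsilon$ is non-decreasing for $\lambda\ge\lambda_0$, and that
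\[
\delta=\sqrt\epsilon+\sup_{[\lambda_0,\lambda_3]}|\theta_\epsilon-\theta|\le\delta_0 .
\]
Then every solution of Eq. (\ref{motion}) satisfies, within ${\cal K}$,
\begin{equation}
|\xi_\epsilon-\xi|+|\partial_\tau\xi_\epsilon-\partial_\tau\xi|\le C\delta,\qquad
\left|\int_{\tau}^{\tau'}\big(A_\lambda[1]-\sigma\big)\,ds\right|\le C\delta .
\label{error}
\end{equation}
\end{proposition}

\noindent{\it Proof.}
Choose $\lambda_0<\lambda_1<\lambda_2<\lambda_3$ in $I$ and times $\tau_0,\tau_1$ such that, with $J=[\lambda_1,\lambda_3]$,
\[
{\cal K}\subset J\times[\tau_0,\tau_1],\qquad \tau_0\le\theta(\lambda_0)-2,\qquad \theta(\lambda_2)\ge\tau_1+2 .
\]

{\it The infalling shells.} In the variables (\ref{scale}), the free fall has position $(\theta_\epsilon-\tau)[1+\epsilon(\theta_\epsilon+\tau)/4]$ and velocity $-1-\epsilon\tau/2$. We apply Lemma \ref{L1} twice. The first time, $m_1=m(\lambda_0)$, $\lambda\ge\lambda_1$ and $\tau\le\tau_0$. The second time, $m_1=m(\lambda_2)$, $\lambda\ge\lambda_3$ and $\tau\le\tau_1$.

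In both cases $T_1-t\ge h$ and $m_1/m\le e^{-c/\epsilon}$ with $c>0$. The re-scaled deviations from free fall are therefore $O(\epsilon^{-1}e^{-c/\epsilon})$. Define
\[
d(\tau)=\sup_{J\times[\tau_0,\tau]}|\xi_\epsilon-\xi|,\qquad u(\tau)=\sup_{J\times[\tau_0,\tau]}|\partial_\tau\xi_\epsilon-\partial_\tau\xi| .
\]
The first application gives $d(\tau_0)+u(\tau_0)\le C\delta$, and shows that no shell of $J$ reaches the centre before $\tau_0$. The second gives $\xi_\epsilon\ge1/2$ for $\lambda\ge\lambda_3$ and $\tau_0\le\tau\le\tau_1$.

The functions $d$ and $u$ are continuous. Fix $\tau\le\tau_1$ such that $d(\tau)+u(\tau)\le c_0$, where $c_0$ is a small constant. Let $\lambda\in J$, and let $(g_\epsilon,g)$ be either $(\xi_\epsilon(\lambda,\cdot),\xi(\lambda,\cdot))$ or $(1,1)$. We claim that
\begin{equation}
\left|\int_{\tau_0}^\tau\big(A_\lambda[g_\epsilon]-\sigma g\big)\,ds\right|\le C\left(\sqrt\epsilon+d(\tau)+\int_{\tau_0}^\tau u\,ds\right).
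\label{claim}
\end{equation}

{\it The negligible shells.} The shells with $R\le\epsilon^{-1/2}$ contribute at most $\sqrt\epsilon/2$ to $|A_\lambda|$, wherever they are. They include the whole interior of the system. Among the others, those with $\lambda'>\lambda_3$ contribute nothing, since $R|\xi_\epsilon|\ge\epsilon^{-1/2}/2>|g_\epsilon|$. It remains to treat $\lambda'\in J$ with $R>\epsilon^{-1/2}$.

{\it The impulse of one passage.} By Sec. \ref{S_fin}, only finitely many indices $j$ occur with $\theta_j(\lambda')\le\tau_1+1$. For these passages, compactness bounds $V_j$ and $\theta_j'$ above and below, and bounds below the time between passages. On $J\times[\tau_0,\tau_1]$, both $\xi$ and $\partial_\tau\xi$ are uniformly Lipschitz in time. Also $|\xi|\ge c\min(1,\Delta)$, where $\Delta$ is the time to the nearest passage.

Put $w=C_0[d(\tau)+\sqrt\epsilon]$ and consider the windows $|s-\theta_j(\lambda')|<w$. We take $C_0$ large, and then $c_0$ and $\delta_0$ small. The windows are then disjoint and begin after $\tau_0$. Outside them $R|\xi_\epsilon(\lambda',s)|>\sup|g_\epsilon|$, so the shell exerts no force. Inside a window, for $s\le\tau$,
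\[
|\partial_\tau\xi_\epsilon(\lambda',s)|=V_j+O\big(w+u(s)\big)\ge V_j/2,\qquad g_\epsilon(s)=g(\theta_j)+O(w).
\]
We may therefore use $z=R\,\xi_\epsilon(\lambda',s)$ as integration variable. If the window ends by the time $\tau$, then $z$ sweeps the whole range $|z|\le\sup|g_\epsilon|$. The impulse per unit $\lambda'$ is then
\begin{equation}
\frac12\int_{|z|<|g_\epsilon|}\frac{\sgn g_\epsilon}{|\partial_\tau\xi_\epsilon|}\,dz=\frac{g(\theta_j)}{V_j}+O\big(w+u(\theta_j+w)\big).
\label{impulse}
\end{equation}
This remains true if $g_\epsilon$ changes sign in the window, because the integral and $g(\theta_j)$ are then both $O(w)$. If the window contains $\tau$, the same substitution bounds the impulse by a constant. Since $\theta_j'$ is bounded below, this case concerns a set of $\lambda'$ of measure $O(w)$.

{\it Summation.} Integrate Eq. (\ref{impulse}) over $\lambda'$ and sum over $j$. The main terms give Eq. (\ref{weak}), apart from the sets of measure $O(w)$ just mentioned and the interval $0<\lambda'-\lambda<\frac12\epsilon\ln(1/\epsilon)$. The length of this interval is $O(\sqrt\epsilon)$. The substitution $s=\theta_j(\lambda')+w$ bounds the terms containing $u$ by $C\int_{\tau_0}^\tau u$. This proves Eq. (\ref{claim}).

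We have $d(\tau)\le d(\tau_0)+\int_{\tau_0}^\tau u$. Equations (\ref{exact}) and (\ref{claim}) thus give $u(\tau)\le C\delta+C\int_{\tau_0}^\tau u$, and Gronwall's inequality yields $d+u\le C\delta$. For small $\delta_0$ this is below $c_0/2$, so by continuity the estimate holds up to $\tau_1$. Taking $g=1$ in Eq. (\ref{claim}) gives the second bound. $\square$

\medskip
The proof uses nothing about the shells with $\lambda<\lambda_0$ except their total mass. They may be warm, clumpy or far from equilibrium.

\subsection{A universal spiral at late times.}

The local similarity index of the initial conditions is
\begin{equation}
\eta(m)=\frac{d\ln T}{d\ln m}=\frac{\gamma}{2(1-\gamma)},\qquad \gamma=-\frac{d\ln\bar\rho}{d\ln x}.
\end{equation}
It is constant only for power-law initial conditions.

\begin{theorem}
\label{T1}
Suppose that the mass is infinite and that $\eta$ is positive and $C^1$ for large $m$. Let $h=T\sqrt{\eta/2}$ and
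\[
\kappa=\limsup_{m\to\infty}\left(\eta^{1/4}+\left|\frac{d\,\eta^{-1/2}}{d\ln m}\right|\right).
\]
If $\kappa=0$, every solution of Eq. (\ref{motion}) satisfies
\begin{equation}
\frac{X\big(m,\,T(m)+hs\big)}{m\,T(m)\,h}\longrightarrow\Xi(s)\qquad(m\to\infty),
\label{univ}
\end{equation}
in $C^1$ on every bounded interval of $s$. More generally, for each $S$ there are constants $\kappa_S,C_S>0$, depending only on $S$, such that $\kappa\le\kappa_S$ implies that the upper limit of the $C^1$ error on $|s|\le S$ is at most $C_S\kappa$.
\end{theorem}

\noindent{\it Proof.}
In Eq. (\ref{scale}) take $t_*=T(m_*)$ and $\epsilon=\sqrt{2\eta(m_*)}$, and let $m_*\to\infty$. Write $\kappa'=\kappa+o(1)$. On a bounded range of $\lambda$, $\ln m$ varies by $O(\eta(m_*)^{-1/2})$. Since $\eta(m_*)^{-1/2}\le\kappa'\ln m_*$, the whole range moves to infinity when $\kappa_S$ is small.

On this range $\eta/\eta(m_*)=1+O(\kappa')$. Hence $\ln(T/t_*)=\frac12\epsilon\lambda\,[1+O(\kappa')]$, and $\theta_\epsilon=\lambda+O(\kappa')$. Also $\sqrt\epsilon=O(\kappa')$. Proposition \ref{P1} with $\theta=\lambda$, evaluated at $\lambda=0$, gives the result. $\square$

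\medskip
We have $\kappa=0$ if, for large $x$, $\bar\rho=(\ln x)^{-a}$ with $a>0$, or $\bar\rho=\exp[-(\ln x)^a]$ with $0<a<1$. None of these profiles is self-similar, and all lead to the same spiral, whatever the interior. The $j$-th passage of a late shell occurs at the time $T+h[s_j+o(1)]$, with speed $mT[1+o(1)]$.

The density converges as well. By Eq. (\ref{error}), the mean density inside the radius $x=x_*e^{\lambda/\epsilon}$, with $x_*=m_*t_*h$, satisfies
\begin{equation}
h^2\,\frac{{\cal M}}{x}\longrightarrow j\qquad\mbox{for } s_j<\tau-\lambda<s_{j+1},
\end{equation}
after averaging over any fixed interval of $\tau$ in that range. This staircase travels outwards in $\ln x$ without changing shape. It is the propagation of self-similarity sought by \citet{A20}, obtained here without a seed.

If $\bar\rho\propto x^{-\gamma}$ at large $x$, with $\gamma$ small and fixed, then $\kappa=O(\gamma^{1/4})$. On any fixed number of folds, the late orbits then stay within $O(\gamma^{1/4})$ of those of any self-similar solution with the same slope.

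\subsection{Self-similarity at the centre of a bounded peak.}

\begin{theorem}
\label{T2}
Suppose that $\bar\rho$ is non-increasing and that, for some $b>0$,
\begin{equation}
\bar\rho(x)=\rho_c\left[1-\frac{b+o(1)}{\ln(1/x)}\right]\qquad(x\to0).
\end{equation}
Let $t_c=\sqrt{2/\rho_c}$ and $\Lambda=\ln(1/m)$. Every solution of Eq. (\ref{motion}) satisfies
\begin{equation}
\frac{2\Lambda}{m\,t_c^2}\,X\left(m,\ t_c+\frac{t_c\,s}{2\Lambda}\right)\longrightarrow\Xi_b(s)\qquad(m\to0),
\end{equation}
in $C^1$ on every bounded interval of $s$. If $b>1/4$, then for every $t>t_c$ the number of passages made by the shell $m$ during $(t_c,t)$ tends to infinity as $m\to0$.
\end{theorem}

\noindent{\it Proof.}
Take $t_*=t_c$ and $m_*=1$. Since $T=t_c[1+(b+o(1))/(2\Lambda)]$, we have $\theta_\epsilon\to b/|\lambda|$ locally uniformly on $\lambda<0$. Apply Proposition \ref{P1} at $\lambda=-1$, where $\epsilon=1/\Lambda$. For $b>1/4$ the function $\Xi_b$ changes sign infinitely often. Any finite number of these sign changes is reproduced by $X$ within a time $O(1/\Lambda)$ after $t_c$. $\square$

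\medskip
Here the mass may be finite and the initial density continuous. The spiral is selected by the single number $b$, and the rest of the profile is forgotten. The threshold $1/4$ is sharp for the limiting orbit, which passes through the centre only once when $b\le1/4$.

\section{Extension to power-law potentials.}

\subsection{The model.}

We now turn to matter orbiting in a dominant power-law potential. We add a force $-\phi_0'(X)$ to Eq. (\ref{motion}), with $\phi_0=k|x|^p/p$. For an infinite mass we require only ${\cal M}=O(1+x)$. The initial force at the radius $r$ is $G(r)=kr^{p-1}+m(r)$.

We let $r\to\infty$, or else $r\to0$ with a finite total mass. We assume that $\rho_0$ is regularly varying in that limit: $\rho_0(ar)/\rho_0(r)\to a^{-\gamma}$ for all $a>0$, with $\gamma<1+p$. There are two cases.
\begin{enumerate}
\item The forcing dominates at the scale $r$: $k>0$, $1<p<2$ and $m(r)=o(r^{p-1})$.
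\item The system is isolated and its core provides the power law: $k=0$, $p=1$, $1\le\gamma<2$ and $r\to\infty$.
\end{enumerate}
The total mass need not be small in either case.

We use the following facts about a locally integrable, regularly varying function $U$ of index $q$ \citep[Sec. 1.5]{BGT}. The ratio $U(ar)/U(r)$ converges locally uniformly. If $q>-1$, then $\int_0^rU\sim rU(r)/(q+1)$. If $q\le-1$ and $r\to\infty$, then $\int_0^rU$ has index $0$ and dominates $rU(r)$. If $q=0$, then $U(ar)/U(r)\le2\sqrt a$ for $a\ge1$ and large $r$.

\subsection{Convergence to the spiral and to equilibrium.}

Let $z_a(t)$ be the phase-space orbit released from rest at $x=a$ in the potential $|x|^p/p$. Its period is $P a^{1-p/2}$, where $P$ is a constant. The self-similar spiral at the time $N$ is the measure $S_N$ defined by
\begin{equation}
\int g\,dS_N=\int_0^\infty\big[g(z_a(N))+g(-z_a(N))\big]\,a^{-\gamma}\,da .
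\label{SN}
\end{equation}

\begin{theorem}
\label{T3}
Take any solution in case (i) or (ii), and fix $N>0$. Let $f_r$ be its phase-space measure at the time $N\sqrt{r/G(r)}$, written in the variables $x/r$ and $v/\sqrt{rG(r)}$ and divided by $r\rho_0(r)$. Then $f_r\to S_N$. Moreover, as $N\to\infty$, $S_N$ converges to the equilibrium
\begin{equation}
F(E)=\frac2P\,(pE)^{\alpha},\qquad \alpha=-\frac12-\frac\gamma p,\qquad E=\frac{v^2}2+\frac{|x|^p}p .
\label{alpha}
\end{equation}
Both limits hold against continuous functions with compact support in $\mathbb R^2\setminus\{0\}$.
\end{theorem}

\noindent{\it Proof.}
Use units in which $r=G(r)=1$, and label the shells by their initial position $a$. Let $\nu$ be the value of $r\rho_0(r)$ in these units. The facts above give $\nu\to0$, $G(a)\to a^{p-1}$, and $dm/\nu\to a^{-\gamma}da$ locally uniformly on $a>0$. They also give $G(a)\le C(1+a)^q$ for all $a$, with $q<1$ and $C$ independent of $r$.

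{\it The distant shells.} For a large constant $A$ depending on $N$, we claim that on $[0,N]$
\begin{equation}
|X-a|\le(A+a)/4 .
\label{far}
\end{equation}
While this holds, the force at $x$ is at most $G(2|x|+A)$. Hence $|X-a|\le CN^2(A+a)^q\le(A+a)/8$. The growth condition on ${\cal M}$ makes $\sup_a|X-a|/(A+a)$ continuous in time, so Eq. (\ref{far}) persists. This bound is uniform under truncation of the mass, so solutions exist as in Sec. \ref{S_ex}.

For any $B\ge A$, the shells with $a\le B$ stay within $3B/2$ and feel only the shells with $a\le3B$. The shells with $a>B$ stay beyond $B/2$. We choose $B$ so that they miss the support of the test function.

{\it The core.} Fix $a_0\in(0,1)$. The energy of the shells with $a\le a_0$ is
\[
H=\int\left[\frac{\dot X^2}2+\phi_0(X)\right]dm+\frac12\iint\max(|X|,|X'|)\,dm\,dm' .
\]
Since $2\max(|X|,|X'|)=|X-X'|+|X+X'|$, Eq. (\ref{motion}) shows that $H$ changes only through the work of the other shells. Their force is at most $m(3B)-m(a_0)=O(\nu)$. As $m(a_0)\le1$, it follows that $|\dot H|\le O(\nu)\sqrt H$, so $\sqrt{H(t)}\le\sqrt{H(0)}+O(\nu)$. Initially
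\[
H(0)\le\int_0^{a_0}aG(a)\,dm\sim\nu\,\frac{a_0^{1+p-\gamma}}{1+p-\gamma}.
\]
In case (i) the re-scaled $k$ tends to $1$. In case (ii), $m(a_0)\to1$ and the double integral is at least $m(a_0)\int|X|\,dm$. In both cases
\begin{equation}
\limsup_r\ \sup_{t\le N}\ \frac1\nu\int_{a\le a_0}\big(\dot X^2+|X|^p\big)\,dm\le Ca_0^{1+p-\gamma},
\label{core}
\end{equation}
with $C$ independent of $a_0$. Thus the contribution of the core to $f_r$, outside any neighbourhood of the origin, vanishes as $a_0\to0$.

{\it The remaining shells.} In case (i) the self-gravity acting on them is at most $m(3B)\to0$. In case (ii), Eq. (\ref{core}) and $m(3B)\to1$ show that ${\cal M}\to1$ uniformly on compact subsets of $(0,3B/2]\times[0,N]$.

The paths with $a_0\le a\le B$ have bounded accelerations, so they are precompact in $C^1$. Any limit path obeys $\ddot x=-\sgn(x)|x|^{p-1}$ where $x\ne0$. It conserves $E>0$, because $\dot x=0$ almost everywhere on $\{x=0\}$. It is therefore the orbit $z_a$. Integrating over $a$ and letting $a_0\to0$ gives $f_r\to S_N$.

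{\it The equilibrium.} In Eq. (\ref{SN}), approximate the integrand uniformly by a trigonometric polynomial in the orbital phase $2\pi Na^{p/2-1}/P$. The frequency is strictly monotonic in $a$, so the Riemann--Lebesgue lemma removes every non-zero harmonic as $N\to\infty$. The mass $2a^{-\gamma}da$ is thus spread uniformly over the area $Pa^{1-p/2}a^{p-1}da$. With $a^p=pE$, this is Eq. (\ref{alpha}). $\square$

\subsection{Consequence for the similarity index.}

For $r\to\infty$, Theorem \ref{T3} describes a self-similar zone that moves outwards with $t^2\propto r/G(r)$, whatever the state of the core. Equation (\ref{alpha}) fixes the exponent of the equilibrium formed by its inner folds.

In the perturbative argument of \citet{A20}, the relaxed matter is taken to generate a potential proportional to $\phi_0$. This requires $\alpha=(p-4)/(2p)$, which by Eq. (\ref{alpha}) means $\gamma=2-p$. The initial density must therefore already have the slope associated with the forcing. A smooth peak at the centre of a cusp has $\gamma=0$, and gives $\alpha=-1/2$ for every $p$. In this regime the forcing sets the shape of the spiral, but it does not reproduce itself in the density.

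\section{Conclusion.}

Self-gravity alone can bring a non self-similar cold system to a self-similar spiral. In Theorems \ref{T1} and \ref{T2} the mechanism is that each fold is driven by the folds outside it, while the influence of the interior vanishes. The limit is the universal orbit (\ref{Xi}) for slowly decreasing densities, and the orbit (\ref{Xib}) for logarithmic peaks. In Theorem \ref{T3} the limit is a power-law spiral, and its equilibrium has the exponent (\ref{alpha}).

These results have definite limits. They concern symmetric systems in one dimension. They control an arbitrary but fixed number of folds, and Theorems \ref{T1} and \ref{T2} do not assert that an equilibrium is reached. For an isolated system with a fixed slope $0<\gamma<1$, we have proved only approximate attraction, and only for small $\gamma$. The central slope of about $0.4$--$0.5$ measured for smooth isolated peaks \citep{Schulz,CT} remains to be derived.

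\section*{Data Availability}
This work is analytical and involves no data.

\begin{thebibliography}{}
\bibitem[\protect\citeauthoryear{Alard}{2020}]{A20} Alard C., 2020, arXiv:2010.09400
\bibitem[\protect\citeauthoryear{Alard}{2022}]{A22} Alard C., 2022, arXiv:2201.12282
\bibitem[\protect\citeauthoryear{Bertschinger}{1985}]{Bert} Bertschinger E., 1985, ApJS, 58, 39
\bibitem[\protect\citeauthoryear{Bingham, Goldie \& Teugels}{1987}]{BGT} Bingham N. H., Goldie C. M., Teugels J. L., 1987, Regular Variation. Cambridge Univ. Press
\bibitem[\protect\citeauthoryear{Binney}{2004}]{Binney} Binney J., 2004, MNRAS, 350, 939
\bibitem[\protect\citeauthoryear{Chaturvedi \& Luk}{2024}]{CL} Chaturvedi S., Luk J., 2024, arXiv:2409.14626
\bibitem[\protect\citeauthoryear{Colombi}{2015}]{C15} Colombi S., 2015, MNRAS, 446, 2902
\bibitem[\protect\citeauthoryear{Colombi \& Touma}{2014}]{CT} Colombi S., Touma J., 2014, MNRAS, 441, 2414
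\bibitem[\protect\citeauthoryear{Fillmore \& Goldreich}{1984}]{FG} Fillmore J. A., Goldreich P., 1984, ApJ, 281, 1
\bibitem[\protect\citeauthoryear{Gurevich \& Zybin}{1995}]{GZ} Gurevich A. V., Zybin K. P., 1995, Phys. Usp., 38, 687
\bibitem[\protect\citeauthoryear{Hartman}{1964}]{Hartman} Hartman P., 1964, Ordinary Differential Equations. Wiley
\bibitem[\protect\citeauthoryear{Hauray}{2013}]{Hauray} Hauray M., 2013, arXiv:1309.2531
\bibitem[\protect\citeauthoryear{Moreno, Rioseco \& Van Den Bosch}{2022}]{MRV} Moreno M., Rioseco P., Van Den Bosch H., 2022, arXiv:2201.07019
\bibitem[\protect\citeauthoryear{Rampf, Frisch \& Hahn}{2021}]{RFH} Rampf C., Frisch U., Hahn O., 2021, MNRAS, 505, L90
\bibitem[\protect\citeauthoryear{Rioseco \& Sarbach}{2020}]{RS} Rioseco P., Sarbach O., 2020, arXiv:2005.05988
\bibitem[\protect\citeauthoryear{Schulz et al.}{2013}]{Schulz} Schulz A. E., Dehnen W., Jungman G., Tremaine S., 2013, MNRAS, 431, 49
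\bibitem[\protect\citeauthoryear{Taruya \& Colombi}{2017}]{TC} Taruya A., Colombi S., 2017, MNRAS, 470, 4858
\end{thebibliography}
\end{document}
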